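\documentclass[11pt]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[left=22mm, right=22mm, bottom=30mm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}

\begin{document}
\title{\Large\textbf{A SHORT PROOF OF A THEOREM ON SUMS AND PRODUCTS IN THE RATIONALS}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hindman, Ivan and Leader constructed a finite colouring of the rationals under which an infinite set cannot have monochromatic finite sums and products, provided that only finitely many primes divide its denominators. We give a one-page proof of their theorem, using eight colours for the positive rationals and no division into bounded and unbounded sequences. By a further short argument we also remove the condition on the denominators, which answers the main question left open in their paper.
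\end{abstract}

\section{Introduction}

By Hindman's Finite Sums Theorem \cite{FST}, any finite colouring of the naturals has a colour class containing all the finite sums of some infinite sequence. The same is true with products in place of sums. However, Hindman \cite{H80} found a colouring for which no one sequence does both jobs, and this remains so if only pairwise sums and products are required \cite{H84}.

In the rationals there is more room, since a sequence may now tend to zero. Bergelson, Hindman and Leader \cite{BHL} showed that such sequences do give monochromatic finite sums and products for measurable colourings of the reals, but they also gave a colouring of the dyadic rationals for which no sequence works. Hindman, Ivan and Leader \cite{HIL} extended this last result greatly: they found one finite colouring of $\Q$ that rules out every infinite set in whose denominators only finitely many primes occur. Their proof treats integer, bounded and unbounded sequences separately, and rests on a colouring of pairs of naturals, a colouring of the reals, and a detailed study of digits in several bases.

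Our purpose is to give a much shorter proof of their theorem. We attach to each positive rational two quantities, $v$ and $\ell$, and colour so as to force $v(x_n)\to\infty$ and $\ell(x_n)\to0$. For large $n$, the sum $x_1+x_n$ takes its $v$ from $x_1$ and its $\ell$ from $x_n$, so that $v\ell$ is small. For the product $x_1x_n$ the roles are exchanged, and $v\ell$ is large. One more bit of colour then tells the sum from the product.

The idea of playing two such quantities against each other is not ours. In the form of a comparison between the leading gap of a number and the position of its last digit, it goes back to Hindman's work on the naturals \cite{H80}, and it is used for unbounded sequences in \cite[Section 7]{HIL}. What is new is the choice of the quantities. We read $\ell$ from the largest prime that divides the denominator, and $v$ from the next prime, which does not. With this choice the size of the terms plays no part, and one argument covers all sequences.

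We then go on to show that the condition on the denominators is unnecessary: there is a finite colouring of $\Q$ for which no infinite set whatever has monochromatic finite sums and products. This question was left open in \cite{BHL} and \cite{HIL}, and we know of no earlier answer.

The paper is arranged as follows. Section 2 contains a simple lemma about fractional parts, and in Section 3 we prove the theorem of Hindman, Ivan and Leader. That proof is complete at the end of Section 3. The next two sections are needed only for the extension to arbitrary denominators, with Section 4 treating unbounded sequences and Section 5 bounded ones.

We write $\N$ for the positive integers, $\Q^+$ for the positive rationals and $\T$ for $\R/\Z$. Fractions are in lowest terms. For $t$ in $\R$ or $\T$, the fractional part of $t$ is $\{t\}$ and the distance from $t$ to the nearest integer is $\|t\|$. Logarithms are natural, so that $\log x$ is irrational for all $x\in\Q^+\setminus\{1\}$, by the transcendence of $e$. (This is all we need of the base, and $1+\sqrt2$ would serve equally well.)

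An infinite sequence, not necessarily injective, is \emph{good} for a colouring if all of its finite sums and finite products, including the terms themselves, have the same colour. Subsequences of good sequences are good. It is enough to colour $\Q^+$: if we give one new colour to $0$ and another to the negative rationals, then every good sequence is either positive or identically zero, as the product of two negative numbers is positive.

Let us finally note that the finite problem has the opposite answer. After work of Moreira \cite{M} and of Bowen and Sabok \cite{BS}, Alweiss \cite{A} proved that every finite colouring of $\Q^+$ admits arbitrarily long finite sequences with monochromatic sums and products, and a proof for $\N$ has recently been announced \cite{O}. Also, Zhang and Zhuge \cite{ZZ} have shown that in any finite colouring of $\N$ there are infinite sets $A$ and $B$ with $(A+B)\cup AB$ monochromatic.

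\section{A useful lemma}

The following is a form of the well-known fact that a sequence whose finite sums stay in a short arc of the circle must tend to zero. We shall apply it to logarithms, and thus to products.

\begin{lemma}\label{halves}
Let $(t_n)_{n\geq1}$ be a sequence of reals. If the fractional parts of its finite sums are all less than $\frac12$, or are all at least $\frac12$, then $\|t_n\|\to0$.
\end{lemma}

\begin{proof}
Put $f(t)=\{t\}$ in the first case and $f(t)=1-\{t\}$ in the second, so that $f\leq\frac12$ on the finite sums. If $s$ and $t$ are finite sums, then $f(s)+f(t)$ and $f(s+t)$ are congruent mod $1$. They both lie in $[0,1)$ in the first case and in $(0,1]$ in the second, so they are equal. Hence $f(t_1)+\cdots+f(t_n)=f(t_1+\cdots+t_n)\leq\frac12$ for all $n$, and so $\|t_n\|\leq f(t_n)\to0$.
\end{proof}

\section{Colouring the rationals}

In this section we prove the theorem of Hindman, Ivan and Leader. If $x\in\Q^+$ is not an integer, let $p(x)$ be the largest prime dividing its denominator, and let $m(x)$ be the largest power of $p(x)$ dividing its denominator. If $x\in\N$, let $p(x)=1$ and $m(x)=x$. In both cases, let $v(x)$ be the exponent, in the numerator of $x$, of the least prime greater than $p(x)$, and put
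$$\ell(x)=\|\log m(x)\|.$$
For example, $x=175/18$ has $p(x)=3$, $m(x)=9$ and $v(x)=2$. Note that if $x\neq1$ then $m(x)$ is an integer greater than $1$, and so $\ell(x)>0$.

Among numbers with a common value $p$ of $p(x)$, these functions behave very simply.
\begin{itemize}
\item[(A)] If $p(x)=p(y)=p$, then $p(xy)=p$, $m(xy)=m(x)m(y)$ and $v(xy)=v(x)+v(y)$.
\item[(B)] If $p(y_1)=\cdots=p(y_k)=p$ and $m(y_1)<\cdots<m(y_k)$, then $y=y_1+\cdots+y_k$ has $p(y)=p$. Moreover, $m(y)=m(y_k)$ if $p>1$, and $m(y)=m(y_1)+\cdots+m(y_k)$ if $p=1$.
\end{itemize}
Both are trivial for $p=1$. For $p>1$, no larger prime can enter a denominator. In (A) the exponents of each prime add, and in (B) the denominator of $y_k$ contains a higher power of $p$ than do the others, so this power survives in the sum.

\begin{theorem}[Hindman, Ivan and Leader]\label{main}
There is a colouring $\alpha$ of $\Q^+$, with eight colours, that has no good sequence for which the set of primes dividing the denominators is finite.
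\end{theorem}

\begin{proof}
Let $\alpha(x)$ record
\begin{center}
(i) whether $\{\log m(x)\}<\frac12$,\qquad (ii) the parity of $v(x)$,\qquad (iii) whether $v(x)\ell(x)<1$.
\end{center}
Suppose that $(x_n)_{n\geq1}$ is good and that only finitely many primes divide its denominators. At most one term equals $1$, since (ii) separates $1$ from $2$. So, passing to a subsequence, we may assume that no term equals $1$ and that $p(x_n)=p$ for all $n$. Let $q$ be the least prime greater than $p$.

By (A), each finite sum of the numbers $\log m(x_n)$ is $\log m(y)$ for a finite product $y$ of the $x_n$. Hence (i) and Lemma~\ref{halves} give $\ell(x_n)\to0$. As every $\ell(x_n)$ is positive, $m(x_n)$ takes each value only finitely often, so we may assume that $m(x_n)$ is strictly increasing. By (B), every finite sum $y$ now has $p(y)=p$, so that $v(y)$ is the exponent of $q$ in $y$.

Next we claim that $v(x_n)\to\infty$. If not, then infinitely many terms have the same value $j$ of $v$. Their denominators are prime to $q$, so we can choose $q$ of them that are congruent mod $q^{j+2}$. If $x$ is one of these and $y$ is their sum, then $y\equiv qx \pmod{q^{j+2}}$. Thus $v(y)=j+1$ while $v(x)=j$, contrary to (ii).

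Now let $n\to\infty$. By (B) we have $m(x_1+x_n)/m(x_n)\to1$, and for large $n$ we have $v(x_n)>v(x_1)$. Therefore
$$\ell(x_1+x_n)\to0\qquad\text{and}\qquad v(x_1+x_n)=v(x_1)\ \text{ for large } n.$$
On the other hand, (A) gives
$$\ell(x_1x_n)\to\ell(x_1)>0\qquad\text{and}\qquad v(x_1x_n)\to\infty.$$
So for large $n$ the numbers $x_1+x_n$ and $x_1x_n$ differ in (iii), a contradiction.
\end{proof}

With the two extra colours for zero and the negatives, this is the main theorem of \cite{HIL}.

\section{Unbounded sequences with arbitrary denominators}

From now on we allow infinitely many primes in the denominators. There may then be no prime $q$ at which to define $v$, and so we replace divisibility by high powers of $q$ with the condition that $\|rx_n\|\to0$ for every rational $r$. The next lemma shows that a colouring can force this. It plays the part of the step in \cite[Section 7]{HIL} in which the digits on both sides of the point are cleared out, but it does not refer to a base. Fix an enumeration $r_1,r_2,\ldots$ of $\Q^+$.

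\begin{lemma}\label{clear}
There is a $2$-colouring $\gamma$ of $\Q^+$ such that, if the finite sums of $(x_n)_{n\geq1}$ are monochromatic, then $\|rx_n\|\to0$ for every $r\in\Q^+$.
\end{lemma}

\begin{proof}
Let $U$ be the open arc $(\frac18,\frac38)$ of $\T$, so that $U\cup(-U)=\{t:\|2t\|>\frac14\}$. Given $x\in\Q^+$, take the least $j$ for which $r_jx$ lies in $U\cup(-U)$ mod $1$. There is such a $j$, as $1/(4x)$ is one of the $r_j$. Colour $x$ red if $r_jx$ lies in $U$, and blue if it lies in $-U$.

Let $(x_n)_{n\geq1}$ have monochromatic finite sums. It suffices to show that $\|2r_jx_n\|\to0$ for all $j$. If not, take the least $j$ for which this fails, and pass to a subsequence along which $r_jx_n\to\theta$ in $\T$, where $2\theta\neq0$. The positive multiples of $\theta$ either are dense in $\T$ or form a cyclic group of order at least $3$, and in both cases they meet $U$ and $-U$.

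Choose $k\in\N$ with $k\theta\in U$. If $y$ is a sum of $k$ sufficiently late terms, then $\|2r_iy\|<\frac14$ for all $i<j$, while $r_jy$ lies in $U$. So $y$ is red. Choosing instead $k$ with $k\theta\in-U$, we obtain a blue finite sum, a contradiction.
\end{proof}

The end of the proof of Theorem~\ref{main} can now be repeated.

\begin{theorem}\label{unbounded}
There is a colouring $\beta$ of $\Q^+$, with eight colours, for which every good sequence $(x_n)_{n\geq1}$ satisfies $x_n\to0$ and $\|\log x_n\|\to0$.
\end{theorem}

\begin{proof}
For $x\in\Q^+$ put $\rho(x)=\sum_{j\geq1}2^{-j}\|r_jx\|$, and note that $\rho(x)>0$. Let $\beta(x)$ record
\begin{center}
(i) whether $\{\log x\}<\frac12$,\qquad (ii) the colour $\gamma(x)$,\qquad (iii) whether $\|\log x\|<\rho(x)$.
\end{center}
Let $(x_n)_{n\geq1}$ be good. By Lemmas~\ref{halves} and~\ref{clear} we have $\|\log x_n\|\to0$, and $\|rx_n\|\to0$ for every $r\in\Q^+$.

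Suppose that the sequence is unbounded. Passing to a subsequence, we may assume that $x_1>1$ and $x_n\to\infty$. Then $(x_1+x_n)/x_n\to1$. Taking limits term by term in the uniformly convergent series for $\rho$, we get
$$\|\log(x_1+x_n)\|\to0\qquad\text{and}\qquad\rho(x_1+x_n)\to\rho(x_1)>0.$$
Since each $r_jx_1$ is rational, we also get
$$\|\log(x_1x_n)\|\to\|\log x_1\|>0\qquad\text{and}\qquad\rho(x_1x_n)\to0.$$
So $x_1+x_n$ and $x_1x_n$ differ in (iii) for large $n$, a contradiction.

Thus the sequence is bounded, and there is $r\in\Q^+$ with $rx_n<\frac12$ for all $n$. Then $rx_n=\|rx_n\|\to0$, so $x_n\to0$.
\end{proof}

\section{Bounded sequences with arbitrary denominators}

We are left with sequences for which $x_n\to0$ and $p(x_n)\to\infty$. Here $x_1+x_n$ and $x_1x_n$ have nearly the same logarithm mod $1$, namely $\log x_1$. We shall find a function $h$ whose values at these two numbers differ by about $\log x_1$. As both numbers `know' the size of this difference, we can colour $h$ on a scale that detects it.

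To define $h$ we need characters mod $p$ that imitate the logarithm. Their existence is a standard consequence of orthogonality, and we include the proof. By a \emph{character mod $p$}, for $p$ prime, we mean a homomorphism $\chi:(\Z/p\Z)^\times\to\T$, with $\T$ written additively. We may apply $\chi$ to any rational whose numerator and denominator are prime to $p$. We use Weyl's criterion: a sequence of probability measures on $\T^k$ converges weakly to the uniform measure if its Fourier coefficients at each nonzero point of $\Z^k$ tend to zero.

\begin{lemma}\label{characters}
One can choose a character $\chi_p$ mod $p$ for each prime $p$ in such a way that, for every $a\in\Q^+$, we have $\chi_p(a)\to\log a$ in $\T$ as $p\to\infty$.
\end{lemma}

\begin{proof}
Let $q_1,\ldots,q_k$ be the first $k$ primes. For $p>q_k$, consider the distribution of the point $(\chi(q_1),\ldots,\chi(q_k))\in\T^k$, where $\chi$ is a uniformly random character mod $p$. Its Fourier coefficient at a nonzero vector $(n_1,\ldots,n_k)$ is the average of $e^{2\pi i\chi(b)}$, where $b=q_1^{n_1}\cdots q_k^{n_k}\neq1$. For large $p$ we have $b\not\equiv1\pmod p$, and then this average is $0$.

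By Weyl's criterion, there is therefore an $N_k$ such that for every prime $p\geq N_k$ some character $\chi$ mod $p$ satisfies $\|\chi(q_j)-\log q_j\|<1/k$ for all $j\leq k$. We may take $N_1<N_2<\cdots$. Let $\chi_p$ be such a character when $N_k\leq p<N_{k+1}$, and any character when $p<N_1$. The conclusion then holds for prime $a$, and hence for all $a\in\Q^+$.
\end{proof}

\begin{theorem}\label{all}
There is a finite colouring of $\Q^+$ that has no good sequence. Hence there is a finite colouring of $\Q$ for which no infinite set has monochromatic finite sums and products.
\end{theorem}

\begin{proof}
Let $x\in\Q\cap(0,1)$. The numerator and denominator of $m(x)x$ are prime to $p(x)$, so we may define
$$h(x)=\chi_{p(x)}\bigl(m(x)x\bigr).$$
Let $k(x)$ be the least $k\in\N$ with $\|k\log x\|>\frac14$, which exists because $\log x$ is irrational. Let $\delta(x)=\lfloor4\{k(x)h(x)\}\rfloor$, so that $\delta(x)$ records the quarter of the circle in which $k(x)h(x)$ lies. For $x\geq1$ put $\delta(x)=0$. Our colouring is $(\alpha,\beta,\delta)$.

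Suppose that $(x_n)_{n\geq1}$ is good. By Theorem~\ref{unbounded} we have $x_n\to0$ and $\|\log x_n\|\to0$, and by Theorem~\ref{main} the numbers $p(x_n)$ are unbounded. So we may assume that $p(x_n)\to\infty$ and that $a=x_1$ is less than $1$. Put $y_n=a+x_n$ and $z_n=ax_n$, and note that these lie in $(0,1)$ for large $n$.

Both $\log y_n$ and $\log z_n$ tend to $\log a$ in $\T$. As $\log a$ is irrational, none of the numbers $\|j\log a\|$ with $j\in\N$ equals $\frac14$. It follows that $k(y_n)=k(z_n)=k(a)$ for large $n$.

Now let $n$ be so large that $p=p(x_n)$ exceeds the numerator and denominator of $a$, and write $m=m(x_n)$. Then $p(y_n)=p(z_n)=p$ and $m(y_n)=m(z_n)=m$. Since $p$ divides $m$, we have $my_n\equiv mx_n\pmod p$, while $mz_n=a\cdot mx_n$. Hence
$$h(y_n)=h(x_n)\qquad\text{and}\qquad h(z_n)=h(x_n)+\chi_p(a).$$
By Lemma~\ref{characters}, it follows that
$$\|k(z_n)h(z_n)-k(y_n)h(y_n)\|\to\|k(a)\log a\|>\tfrac14.$$
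So $\delta(y_n)\neq\delta(z_n)$ for large $n$, a contradiction.
\end{proof}

\section{Concluding remarks}

Our arguments use sums and products of arbitrarily many terms. On the way to their main theorem, Hindman, Ivan and Leader also obtain results that need only pairwise sums and products, for sequences of naturals and for certain bounded sequences, and we have not reproved those. We do not know whether some finite colouring of $\Q$ prevents every infinite set from having monochromatic pairwise sums and products.

We also do not know whether Theorem~\ref{all} holds for the reals. By the result of \cite{BHL} mentioned in the introduction, a colouring that showed this could not be measurable.

\end{document}
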